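\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\newcommand{\HC}{\mathbf H^n_{\mathbb C}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary volume bound for complex hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short matrix proof, with a larger constant, of the Adeboye--Wei lower bound for volumes of complex hyperbolic orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{complex hyperbolic $n$-orbifold} is the orbit space of a discrete group of isometries of $\HC$, the complex hyperbolic space of complex dimension $n$. Throughout, $\HC$ has holomorphic sectional curvature $-1$.

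Siegel \cite{Siegel} found the least area of such an orbifold when $n=1$. Kazhdan and Margulis \cite{KM} showed that in each dimension the volumes are bounded away from zero, and H.~C.~Wang \cite{Wang} made their theorem quantitative. Adeboye and Wei \cite{AW2} combined Wang's theorem with curvature estimates for $\SU(n,1)$ and Gunther's comparison theorem to arrive at the constant $\mathcal C(n)$ below.

This paper proves their bound without any of those three ingredients. We conjugate a lattice so that its shortest noncentral elements are as long as possible. If they were still short, they would commute, and a further conjugation would lengthen them. Hence a ball of fixed radius in the Lie algebra embeds in the quotient of $\SU(n,1)$ by the lattice, and its image has nearly Euclidean volume.

\begin{theorem}\label{Bound}
Let $n\ge1$ and $d=n^2+2n$. Every complex hyperbolic $n$-orbifold $Q$ has volume at least
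\[
\mathcal C(n)=\frac{2^{n^2+n+1}\,\pi^{n/2}\prod_{k=1}^{n-1}k!}{(36n+21)^{d/2}\,\Gamma(d/2)}
\int_0^{\min[0.06925\sqrt{36n+21},\,\pi]}\sin^{d-1}\rho\;d\rho .
\]
More precisely, the constant
\[
\mathcal D(n)=\frac{\sqrt{n+1}\;\pi^{n/2}\prod_{k=1}^{n-1}k!}{2^{n(n-1)/2}\,\Gamma(d/2+1)}\,(0.149)^{d}
\]
exceeds $3\,\mathcal C(n)$, and $\Vol[Q]\ge\mathcal D(n)/2$. If the group defining $Q$ acts holomorphically, then $\Vol[Q]\ge\mathcal D(n)$.
\end{theorem}

For example, $\mathcal C(1)\approx0.0017$ and $\mathcal C(2)\approx2.9\times10^{-9}$, while $\mathcal D(1)\approx0.0062$ and $\mathcal D(2)\approx2.8\times10^{-8}$. As in \cite{AW2}, applying the theorem to a quotient $M/H$ gives a bound of Hurwitz type.

\begin{corollary}
A finite group $H$ of isometries of a complex hyperbolic $n$-manifold $M$ has order at most $2\Vol[M]/\mathcal D(n)$.
\end{corollary}

Several of the ideas used here are classical. The shrinking of commutators goes back to the proofs of Jordan's theorem by Bieberbach and Frobenius (see \cite{Breuillard}) and to Zassenhaus \cite{Zassenhaus}. The plan of lengthening short elements by conjugation is that of \cite{KM} and \cite{Wang}. Lemma~\ref{lengthen} is a matrix version of the convexity arguments for commuting isometries in \cite{BGS} and \cite{Gelander}. The passage from the group to the orbifold follows \cite{AW1,AW2}. The main saving comes from considering only the elements of exactly minimal length, so that no theory of nilpotent groups is needed.

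Section~\ref{chs} fixes notation, Section~\ref{sun} contains the facts we need about $\SU(n,1)$, and Section~\ref{vcho} proves the theorem. Related results are described in Section~\ref{vb}.

\section{Complex Hyperbolic Space}\label{chs}

The material of this section is standard; see \cite{Goldman}. Let $J=\diag(1,\dots,1,-1)$, of size $n+1$, and write $\langle z,w\rangle=w^*Jz$ for column vectors $z,w\in\mathbb C^{n+1}$. The points of $\HC$ are the complex lines $[z]$ with $\langle z,z\rangle<0$. The distance $\rho$ from $[z]$ to $[w]$ satisfies
\begin{equation}\label{dist}
\cosh^2(\rho/2)=\frac{|\langle z,w\rangle|^2}{\langle z,z\rangle\langle w,w\rangle}.
\end{equation}

The group
\[
G=\SU(n,1)=\{a: aJa^*=J,\ \det a=1\}
\]
has real dimension $d$ and acts transitively on $\HC$. Its center $Z$ consists of its $n+1$ scalar matrices. The quotient $G/Z$ is the group of holomorphic isometries, and has index two in the group of all isometries. The point $o=[0:\dots:0:1]$ has stabilizer
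\[
K=\{\diag(A,\det A^{-1}):A\in U(n)\},
\]
so $\HC=G/K$.

\section{The Lie Group $\SU(n,1)$}\label{sun}

The Lie algebra of $G$ is $\mathfrak g=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the Lie algebra of $K$ and $\mathfrak p$ consists of the Hermitian matrices
\[
X_v=\begin{pmatrix}0&v\\ v^*&0\end{pmatrix},\qquad v\in\mathbb C^n.
\]
Each $b\in G$ has a polar decomposition $b=ue^X$ with $u\in K$ and $X\in\mathfrak p$. We use the matrix norm $\|A\|=(\tr A^*A)^{1/2}$. It is submultiplicative, it bounds the moduli of the eigenvalues, and it is unchanged by multiplication by unitary matrices.

\subsection{The Measure on $\SU(n,1)$}

Give $G$ the left invariant Riemannian metric defined by this norm on $\mathfrak g$. The following lemma records the normalizing constants.

\begin{lemma}\label{fiber}
Let $\Lambda$ be a discrete subgroup of $G$ containing $Z$. Then
\[
\Vol[\Lambda\backslash\HC]=\frac{2^n\sqrt{n+1}\,\prod_{k=1}^{n-1}k!}{(2\pi)^{n(n+1)/2}}\,\Vol[\Lambda\backslash G].
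\]
\end{lemma}

\begin{proof}
The spaces $\mathfrak k$ and $\mathfrak p$ are orthogonal. By \eqref{dist}, the distance from $o$ to $e^{X_v}o$ is $2|v|=\sqrt2\,\|X_v\|$. So the projection $G\to\HC$ stretches the $2n$ directions orthogonal to its fibers by $\sqrt2$. Almost every point of $\HC$ has stabilizer $Z$ in $\Lambda$, so almost every fiber of $\Lambda\backslash G\to\Lambda\backslash\HC$ is a copy of $K/Z$. Integration over the fibers gives
\[
\Vol[\Lambda\backslash G]=2^{-n}\Vol[\Lambda\backslash\HC]\cdot\frac{\Vol[K]}{n+1}.
\]

Measure $U(k)$ with the same matrix norm. The last column map $U(k)\to S^{2k-1}$ has fiber $U(k-1)$. Orthogonally to the fiber, it preserves length in one direction and divides it by $\sqrt2$ in the other $2k-2$. Hence
\[
\frac{\Vol[U(k)]}{\Vol[U(k-1)]}=2^{k-1}\Vol[S^{2k-1}]=\frac{(2\pi)^k}{(k-1)!}.
\]
The isomorphism $U(n)\to K$ is isometric on $\mathfrak{su}(n)$ and stretches the orthogonal, scalar, direction by $\sqrt{n+1}$. Therefore
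\begin{equation}\label{volK}
\Vol[K]=\frac{\sqrt{n+1}\,(2\pi)^{n(n+1)/2}}{\prod_{k=1}^{n-1}k!},
\end{equation}
and the lemma follows.
\end{proof}

\subsection{Short Elements of $\SU(n,1)$}

Define the \textit{length} of $a\in G$ by
\[
\ell(a)=\|a-I\|.
\]
Since $a^{-1}-I=J(a-I)^*J$, we have $\ell(a^{-1})=\ell(a)$.

\begin{lemma}\label{shrink}
If $a,b\in G$ both have length $\mu$, where $0<\mu\le0.35$, then $\ell(aba^{-1}b^{-1})<\mu$.
\end{lemma}

\begin{proof}
We have the identity
\[
aba^{-1}b^{-1}-I=a(b-I)(a^{-1}-I)b^{-1}-(a-I)(b^{-1}-I).
\]
Multiplication by $a$ or by $b^{-1}$ increases norms by a factor of at most $1+\mu$. So the right side has norm at most $\mu^2\big((1+\mu)^2+1\big)$. This is less than $\mu$, because $0.35\,(1.35^2+1)<0.99$.
\end{proof}

\begin{lemma}\label{lengthen}
Let $S$ be a nonempty set of pairwise commuting noncentral elements of $G$. There exist $X\in\mathfrak p$ and $b\in S$ such that
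\[
\ell(e^{-tX}ae^{tX})\ge\ell(a)\qquad\text{for all }a\in S\text{ and }t>0,
\]
with strict inequality when $a=b$.
\end{lemma}

\begin{proof}
For $X\in\mathfrak p$, put $f_a(t)=\ell(e^{-tX}ae^{tX})^2$. In an orthonormal basis of eigenvectors of $X$, with real eigenvalues $x_j$,
\[
f_a(t)=\sum_{j,k}|a_{jk}-\delta_{jk}|^2\,e^{2t(x_k-x_j)}.
\]
Thus $f_a$ is convex, and strictly convex unless $a$ commutes with $X$. It is therefore enough to find an $X$ that fails to commute with some $b\in S$ and gives $f_a'(0)\ge0$ for all $a\in S$.

Suppose first that $a^*a=aa^*$ for all $a\in S$. Then, for every $X\in\mathfrak p$,
\[
f_a'(0)=2\tr\big(X(a^*a-aa^*)\big)=0.
\]
Take any $b\in S$. The complex span of $\mathfrak p$ contains the matrix units $e_{j,n+1}$ and $e_{n+1,j}$ for $j\le n$, and these generate the full matrix algebra. As $b$ is not scalar, some $X\in\mathfrak p$ does not commute with $b$.

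Otherwise, choose $b\in S$ with $b^*b\ne bb^*$, and take $X$ from the polar decomposition $b=ue^X$. The invertible matrix $b$ does not commute with $b^*b=e^{2X}$, so it does not commute with $X$. Each $a\in S$ commutes with $b$, so
\[
e^Xae^{-X}=u^{-1}bab^{-1}u=u^{-1}au.
\]
Hence $f_a(-1)=f_a(0)$, and convexity gives $f_a'(0)\ge0$.
\end{proof}

\section{The Volume Estimate}\label{vcho}

We first estimate the volume of a ball around a point with no short elements, and then show that such a point exists. After a comparison of constants, the last subsection proves Theorem~\ref{Bound}.

Let $\Lambda$ be a discrete subgroup of $G$ with $Z\subset\Lambda$ and $\Vol[\Lambda\backslash G]<\infty$. In particular, $\Lambda\ne Z$. For $g\in G$ put
\[
m(g)=\min\{\ell(g^{-1}\gamma g):\gamma\in\Lambda-Z\}.
\]
As $g$ ranges over a compact set, only finitely many $\gamma\in\Lambda$ ever have $\ell(g^{-1}\gamma g)$ below a given bound. So the minimum is attained, by finitely many $\gamma$, and $m$ is positive and continuous. Also $m(\gamma g)=m(g)$ for $\gamma\in\Lambda$.

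\subsection{Embedded Balls}

Let $B_r=\{X\in\mathfrak g:\|X\|\le r\}$. Its Euclidean volume is $\omega_dr^d$, where $\omega_d=\pi^{d/2}/\Gamma(d/2+1)$.

\begin{lemma}\label{ball}
If $0<r\le0.15$ and $m(g)>e^{2r}-1$, then the image of $g\exp B_r$ in $\Lambda\backslash G$ has volume at least $\omega_d(0.996\,r)^d$.
\end{lemma}

\begin{proof}
We claim that $X\mapsto\Lambda ge^X$ is injective on $B_r$. Suppose $\gamma ge^X=ge^Y$ with $\gamma\in\Lambda$ and $X,Y\in B_r$. Expanding in power series,
\[
\ell(g^{-1}\gamma g)=\|e^Ye^{-X}-I\|\le e^{2r}-1<m(g).
\]
So $\gamma$ is a scalar $e^{i\theta}I$. Its length is less than $0.35$, so we may take $|\theta|<1$. Now $e^Y=e^{X+i\theta I}$, and all eigenvalues of both exponents have modulus less than $\pi$. Taking principal logarithms gives $Y=X+i\theta I$. Taking traces gives $\theta=0$, which proves the claim.

Up to left translation, the differential of $\exp$ at $X$ is $(1-e^{-\ad X})/\ad X$ \cite[Chapter~II, Theorem~1.7]{Helgason}. Let $\lambda_1,\dots,\lambda_{n+1}$ be the eigenvalues of $X$. The eigenvalues of $\ad X$ on $\mathfrak g\otimes\mathbb C=\mathfrak{sl}(n+1,\mathbb C)$ are the $\lambda_j-\lambda_k$ with $j\ne k$, together with $n$ zeros. So the Jacobian of our map at $X$ is
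\[
\prod_{j\ne k}e^{-w_{jk}}\,\frac{\sinh w_{jk}}{w_{jk}}=\prod_{j\ne k}\frac{\sinh w_{jk}}{w_{jk}},
\qquad w_{jk}=\frac{\lambda_j-\lambda_k}{2},
\]
where a factor with $w_{jk}=0$ is read as $1$. Since $|w_{jk}|\le0.15$, each factor on the right differs from $1$ by at most $\sinh(0.15)/0.15-1<0.004$. There are fewer than $d$ factors, so the Jacobian has modulus at least $0.996^d$.
\end{proof}

\subsection{A Conjugate Without Short Elements}

\begin{prop}\label{long}
There exists $g\in G$ with $m(g)>0.35$.
\end{prop}

\begin{proof}
A standard packing argument shows that $m$ has a maximum. Choose $0<r\le0.15$ with $e^{2r}-1<m(I)$, and let $W=\exp B_r$. By Lemma~\ref{ball}, the subsets $\Lambda gW$ of $\Lambda\backslash G$ with $m(g)\ge m(I)$ have volumes bounded away from zero. So there is a finite maximal disjoint family $\Lambda g_1W,\dots,\Lambda g_kW$ of them. Every $g$ with $m(g)\ge m(I)$ then has a $\Lambda$-translate in the compact set $\bigcup_i g_iWW^{-1}$. Hence $m$ attains a maximum value $\mu>0$.

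Among the points $g$ with $m(g)=\mu$, choose one at which the fewest elements of $\Lambda-Z$ attain the minimum defining $m(g)$. Replacing $\Lambda$ by $g^{-1}\Lambda g$, we may assume that this point is $I$. Let
\[
S=\{a\in\Lambda-Z:\ell(a)=\mu\},
\]
and suppose that $\mu\le0.35$.

Let $a,b\in S$. By Lemma~\ref{shrink} their commutator has length less than $\mu$, so it lies in $Z$. Thus $aba^{-1}=\zeta b$ for a scalar $\zeta$. Every eigenvalue of $b$ is within $0.35$ of $1$, so $\tr b\ne0$, and taking traces gives $\zeta=1$. Therefore the elements of $S$ commute.

Take $X$ and $b$ from Lemma~\ref{lengthen}, and conjugate by $e^{tX}$ with $t>0$ small. No element of $S$ becomes shorter, and $b$ becomes longer. By the finiteness noted above, the noncentral elements outside $S$ still have length greater than $\mu$. So $m(e^{tX})\ge\mu$, and equality holds because $\mu$ is the maximum. But at $e^{tX}$ the minimum can be attained only by elements of $S-\{b\}$. This contradicts our choice of point.
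\end{proof}

\subsection{Comparison of Constants}

\begin{lemma}\label{compare}
For every $n\ge1$, $\mathcal D(n)>3\,\mathcal C(n)$.
\end{lemma}

\begin{proof}
Put $T=0.06925\sqrt{36n+21}$ and $s=1+T^2/3$. For $0<\rho<\pi$, pairing the terms $\pm k$ gives
\[
\frac1{\sin^2\rho}=\sum_{k\in\mathbb Z}\frac1{(\rho-k\pi)^2}\ge\frac1{\rho^2}+\sum_{k\ge1}\frac2{(k\pi)^2}=\frac1{\rho^2}+\frac13 .
\]
That is, $\sin\rho\le h(\rho)$, where $h(\rho)=\rho\,(1+\rho^2/3)^{-1/2}$. On $[0,T]$ we have $h'(\rho)=(1+\rho^2/3)^{-3/2}\ge s^{-3/2}$. So the integral in $\mathcal C(n)$ is at most
\[
s^{3/2}\int_0^Th^{d-1}h'\,d\rho=\frac{T^d}{d}\,s^{-(d-3)/2}.
\]
Let $q=2^{3/2}(0.06925)/0.149$, so that $q^2<1.73$. Substituting, and using $d-3=(n-1)(n+3)$, we get
\[
\frac{\mathcal C(n)}{\mathcal D(n)}\le\frac{q^d\,s^{-(d-3)/2}}{2^{5n/2}\sqrt{n+1}}
=\frac{q^3}{\sqrt{32(n+1)}}\left[\frac1{32}\Big(\frac{q^2}{s}\Big)^{n+3}\right]^{(n-1)/2}.
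\]
Write $x=n+3$. Then $s>0.86+0.057x>0.44\sqrt x$, by the inequality of arithmetic and geometric means. Hence $q^2/s<4/\sqrt x$. Since $\log y\le y/e$ for $y>0$,
\[
(q^2/s)^x<(16/x)^{x/2}\le e^{8/e}<32.
\]
So the bracket is less than $1$, and $\mathcal C(n)/\mathcal D(n)\le q^3/8<1/3$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{Bound}]
We may assume that $\Vol[Q]$ is finite. Suppose that the group defining $Q$ acts holomorphically, and let $\Lambda$ be its preimage in $G$. Then $\Lambda$ is discrete and contains $Z$, and $\Vol[\Lambda\backslash G]$ is finite by Lemma~\ref{fiber}. Proposition~\ref{long} provides $g$ with $m(g)>0.35>e^{0.3}-1$. Lemma~\ref{ball}, with $r=0.15$, gives $\Vol[\Lambda\backslash G]\ge\omega_d(0.149)^d$. By Lemma~\ref{fiber},
\[
\Vol[Q]\ge\frac{2^n\sqrt{n+1}\,\prod_{k=1}^{n-1}k!}{(2\pi)^{n(n+1)/2}}\cdot\frac{\pi^{d/2}\,(0.149)^d}{\Gamma(d/2+1)}=\mathcal D(n).
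\]
In general the holomorphic elements form a subgroup of index at most two, so $\Vol[Q]\ge\mathcal D(n)/2$. By Lemma~\ref{compare}, this exceeds $\mathcal C(n)$.
\end{proof}

\section{Other Volume Bounds}\label{vb}

We close by placing Theorem~\ref{Bound} among earlier results. None of them is used above.

\subsection{Bounds from Wang's Radius}

Wang \cite{Wang} derived his radius from properties of discrete nilpotent subgroups of Lie groups. Adeboye and Wei combined it with curvature comparison for real hyperbolic space in \cite{AW1} and for complex hyperbolic space in \cite{AW2}. With M.~Wang \cite{AWW}, they improved the curvature estimate and treated all irreducible symmetric spaces of noncompact type. For $\SU(n,1)$ with our metric, that method uses a ball of radius about $0.098$, whereas ours has radius $0.15$.

The larger radius does not make Lemma~\ref{compare} automatic, because of a difference in the volume assigned to $K$. The 2012 preprint version of \cite{AW2} uses the value $\prod_{k=1}^n\Vol[S^{2k-1}]$. For the metric of that paper, which is twice ours, \eqref{volK} gives a value larger by the factor $2^{n^2-n/2}\sqrt{n+1}$. Theorem~\ref{Bound} shows that the constant $\mathcal C(n)$ is valid exactly as stated there.

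\subsection{General Locally Symmetric Orbifolds}

Gelander \cite{Gelander} obtained a computable lower bound on covolumes in any semisimple group without compact factors, using the Margulis lemma and a Morse function built from displacements. His later proof of the Kazhdan--Margulis theorem through invariant random subgroups \cite{GelanderIRS} is a compactness argument and gives no numerical constant. Gelander, Levit and Margulis \cite{GLM} proved an effective version for stationary actions.

\subsection{Manifolds and Cusped Orbifolds}

Much larger bounds hold under additional hypotheses. For complex hyperbolic manifolds, the Euler characteristic is an integer, and the Chern--Gauss--Bonnet formula gives volume at least $(4\pi)^n/(n+1)!$; see Hersonsky and Paulin \cite{HP}. Parker \cite{Parker} obtained the bound $1/4$ for cusped orbifolds of dimension two. Emery and Stover \cite{ES} found the least volume of a cusped arithmetic orbifold in each dimension.

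\begin{thebibliography}{99}

\bibitem{AWW} I. Adeboye, M. Wang and G. Wei, \textit{On the volume of orbifold quotients of symmetric spaces}, arXiv:1808.05747.

\bibitem{AW1} I. Adeboye and G. Wei, \textit{On volumes of hyperbolic orbifolds}, Algebr. Geom. Topol. 12 (2012); arXiv:0911.4712.

\bibitem{AW2} I. Adeboye and G. Wei, \textit{On volumes of complex hyperbolic orbifolds}, Michigan Math. J. 63 (2014); arXiv:1205.2011.

\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder, \textit{Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.

\bibitem{Breuillard} E. Breuillard, \textit{An exposition of Jordan's original proof of his theorem on finite subgroups of $\mathrm{GL}_n(\mathbb C)$}, Model Theory 2 (2023), no.~2.

\bibitem{ES} V. Emery and M. Stover, \textit{Covolumes of nonuniform lattices in $\mathrm{PU}(n,1)$}, Amer. J. Math. 136 (2014).

\bibitem{Gelander} T. Gelander, \textit{Volume versus rank of lattices}, J. Reine Angew. Math. 661 (2011); arXiv:1102.3574.

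\bibitem{GelanderIRS} T. Gelander, \textit{Kazhdan--Margulis theorem for invariant random subgroups}, arXiv:1510.05423.

\bibitem{GLM} T. Gelander, A. Levit and G. Margulis, \textit{Effective discreteness radius of stabilisers for stationary actions}, arXiv:2103.11875.

\bibitem{Goldman} W. M. Goldman, \textit{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem{Helgason} S. Helgason, \textit{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{HP} S. Hersonsky and F. Paulin, \textit{On the volumes of complex hyperbolic manifolds}, Duke Math. J. 84 (1996).

\bibitem{KM} D. A. Kazhdan and G. A. Margulis, \textit{A proof of Selberg's hypothesis}, Mat. Sb. (N.S.) 75(117) (1968).

\bibitem{Parker} J. R. Parker, \textit{On the volumes of cusped, complex hyperbolic manifolds and orbifolds}, Duke Math. J. 94 (1998).

\bibitem{Siegel} C. L. Siegel, \textit{Some remarks on discontinuous groups}, Ann. of Math. (2) 46 (1945).

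\bibitem{Wang} H. C. Wang, \textit{Discrete nilpotent subgroups of Lie groups}, J. Differential Geometry 3 (1969), 481--492.

\bibitem{Zassenhaus} H. Zassenhaus, \textit{Beweis eines Satzes \"uber diskrete Gruppen}, Abh. Math. Sem. Univ. Hamburg 12 (1938).

\end{thebibliography}

\end{document}
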